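\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\def\rk{\mathrm{rk}_2}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\OR{\mathrm{OR}}

\title{The complexity of the adjacency-rank polynomial\\ at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge and \v{S}tefankovi\v{c} introduced a graph polynomial that weighs each
subgraph by the $\F_2$-rank of its adjacency matrix. Assuming the generalized
Riemann hypothesis, they classified the complexity of evaluating it at rational
points. We remove the hypothesis and extend the classification to all complex
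algebraic points, for both the bipartite and the general version of the
polynomial. Every point is either trivial or \#P-hard already on planar graphs
of maximum degree three.

On planar graphs the hard points are of two kinds. On an explicit sequence of
lines the polynomial can be evaluated in time $2^{O(\sqrt n)}$. At every other
hard point, \#{\sc 3Sat} with $m$ clauses reduces to planar instances with only
$O(m\log^2 m)$ vertices.
\end{abstract}

\section{Introduction}

A basic question about a graph polynomial is at which points it can be
evaluated efficiently. For the Tutte polynomial the answer is known at every
algebraic point, both for general graphs~\cite{JVW} and for planar
graphs~\cite{Ver}. We answer the same question for the following polynomial of
Ge and \v{S}tefankovi\v{c}~\cite{GS}. All graphs are simple.

\begin{definition}
For a graph $G=(V,E)$ and $S\subseteq E$, let $\rk(S)$ be the $\F_2$-rank of
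the adjacency matrix of $(V,S)$. This rank is even. Put
\begin{equation*}
R(G;\lambda,\mu)=\sum_{S\subseteq E}\lambda^{\rk(S)/2}\mu^{|S|}.
\end{equation*}
In the notation of~\cite{GS}, $R_2(G;q,\mu)=R(G;q^2,\mu)$, and
$R'_2(G;\lambda,\mu)$ is the restriction of $R(G;\lambda,\mu)$ to bipartite
graphs.
\end{definition}

Ge and \v{S}tefankovi\v{c} showed that $R'_2(G;1/2,1)$ is, up to a power of two,
the number of independent sets of $G$. They also proved a dichotomy for $R'_2$
and $R_2$ at rational points. Off the line $\lambda=1/2$ their hardness proof
assumes the generalized Riemann hypothesis (GRH), and they asked for a
classification at algebraic points. The journal version of~\cite{GS} has the
same two restrictions. The later work on this polynomial that we know of
concerns the associated Markov chain, which mixes rapidly on graphs of bounded
tree-width~\cite{BK} but not in general~\cite{GJ}.

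In Section~\ref{sec:exact} we prove the full classification, with no unproved
hypothesis. Reductions are polynomial-time Turing reductions, and arithmetic
takes place in a fixed number field.

\begin{theorem}\label{thm:main}
Let $\lambda,q,\mu$ be complex algebraic numbers. Evaluating $R'_2$ at
$(\lambda,\mu)$ is
\begin{itemize}
\item possible in polynomial time if $\lambda\in\{0,1\}$, or $\mu=0$, or
$(\lambda,\mu)=(1/2,-1)$;
\item \#P-hard otherwise, even on planar bipartite graphs of maximum degree $3$.
\end{itemize}
Evaluating $R_2$ at $(q,\mu)$ is
\begin{itemize}
\item possible in polynomial time if $q\in\{0,1,-1\}$ or $\mu=0$;
\item \#P-hard otherwise, even on planar graphs of maximum degree $3$.
\end{itemize}
\end{theorem}

\begin{remark}
Over the rationals the classification of $R_2$ follows from that of $R'_2$.
Over the algebraic numbers it does not: the points $(q,\mu)=(\pm1/\sqrt2,-1)$
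are trivial on bipartite graphs and hard in general. The degree bound is best
possible, since paths and cycles can be handled by dynamic programming.
\end{remark}

On planar graphs with $n$ vertices the whole Tutte polynomial can be computed in
time $2^{O(\sqrt n)}$~\cite{SIT}. In Section~\ref{sec:planar} we ask the
corresponding question for $R$, and find that the answer depends on the
arithmetic of $\lambda$.

\begin{theorem}\label{thm:planar}
Let $(\lambda,\mu)$ be one of the hard points of $R'_2$ in
Theorem~\ref{thm:main}. Consider evaluation at this point on planar bipartite
graphs of maximum degree $3$.
\begin{itemize}
\item If $1/\lambda\notin\{2,4,8,\dots\}$, then \#{\sc 3Sat} with $m$ clauses
reduces to instances with $O(m\log^2m)$ vertices.
\item If $1/\lambda\in\{2,4,8,\dots\}$, then \#{\sc 3Sat} with $m$ clauses
reduces to instances with $O(m^2\log m)$ vertices, and instances with $n$
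vertices can be solved in time $2^{O(\sqrt n)}$.
\end{itemize}
The same holds at the hard points of $R_2$, with $\lambda=q^2$, with the word
``bipartite'' omitted, and with $\{4,16,64,\dots\}$ in place of
$\{2,4,8,\dots\}$.
\end{theorem}

\begin{remark}
At a point of the first kind, a $2^{O(n^a)}$ algorithm for planar graphs (with
$a>0$) would solve unrestricted \#{\sc 3Sat} in time $2^{O(m^a\log^{2a}m)}$.
Such reductions are customarily presented as lower bounds under the counting
exponential time hypothesis~\cite{DHMTW}. That hypothesis is now reported to be
false (see~\cite[Section~6]{SH}), so we state the reductions themselves, which
are unconditional.
\end{remark}

The reduction in~\cite{GS} starts from the Tutte polynomial and works modulo
primes supplied by the GRH. We instead view $R$ as a spin system on a vector
space over $\F_2$ whose size is formally $1/\lambda$, and we build Boolean
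constraints inside this system. For $\lambda=2^{-t}$ and bipartite graphs it is
an actual spin system, so those lines are within the scope of general
dichotomies such as~\cite{CCL}. Our proof does not use these dichotomies.

Several ingredients are borrowed. Lemma~\ref{lem:spin} extends a character sum
that~\cite{GS} uses for $\lambda=1/2$. Treating the size of the space as a
parameter imitates the passage from the Potts model to the random cluster model;
for vector spaces it appears in the work of Knop~\cite{Knop}. Interpolation
gadgets of polylogarithmic size are used in~\cite{DHMTW}; ours come from the
classical ping-pong argument. Vertex cloning was applied to the interlace
polynomial by Bl\"aser and Hoffmann~\cite{BH}. Our crossover is a variant of the
familiar one made of three exclusive-or gates~\cite{McC}. Finally, Bergougnoux,
Korhonen and Nederlof~\cite{BKN} sent $k^2$ bits across a cut of $\F_2$-rank
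$O(k)$ in their lower bounds for rank-width. Theorem~\ref{thm:planar} does this,
by a different mechanism, across $O(k)$ edges of a planar graph.

\section{The polynomial as a spin system}\label{sec:spin}

For $t\geq1$ let $\Omega=\F_2^t\times\F_2^t$, let
$\Omega^*=\Omega\setminus\{0\}$, and let $\nu=|\Omega|=4^t$. Define
$$\chi\big((a,b),(a',b')\big)=(-1)^{a\cdot b'+b\cdot a'}
\qquad\mbox{and}\qquad \psi(x,y)=1+\mu\chi(x,y).$$
We write $[P]$ for the indicator of $P$. The function $\chi$ is symmetric, and
$$\chi(x+x',y)=\chi(x,y)\chi(x',y),\qquad \chi(x,x)=1,\qquad
\sum_{y\in\Omega}\chi(x,y)=\nu\,[x=0].$$

\begin{lemma}\label{lem:spin}
For every graph $G=(V,E)$,
$$\sum_{x\in\Omega^V}\prod_{\{u,v\}\in E}\psi(x_u,x_v)=\nu^{|V|}R(G;1/\nu,\mu).$$
If $G$ is bipartite, the same holds with $\F_2^t$, $(-1)^{x\cdot y}$ and $2^t$
in place of $\Omega$, $\chi$ and $\nu$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $(V,S)$. Separating the $t$ coordinates gives
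\begin{equation}\label{eq:char}
\sum_{x\in\Omega^V}\prod_{\{u,v\}\in S}\chi(x_u,x_v)
=\Big(\sum_{a,b\in\F_2^V}(-1)^{a^{\rm T}Ab}\Big)^t=\nu^{|V|-\rk(S)/2}.
\end{equation}
Multiply by $\mu^{|S|}$ and sum over $S$. For the second statement, let $a$ and
$b$ be indexed by the two sides of $G$ and use the bipartite adjacency matrix,
whose rank is $\rk(S)/2$.
\end{proof}

For the rest of the paper, except when we discuss the easy points, we fix
algebraic numbers $\lambda\notin\{0,1\}$ and $\mu\neq0$, and we put
$$Q=1/\lambda,\qquad \zeta=1+\mu.$$
We now explain in what sense we may compute as if $\Omega$ had $Q$ elements.

\begin{definition}
A {\em constraint} is a function of at most three variables in $\Omega$ that is
given, for all $t$, by one linear combination with algebraic coefficients of
products of factors $\chi(x,y)$ and $[\ell=0]$, where $\ell$ is a sum of
variables. A {\em network} consists of variables and of constraints, each
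applied to a tuple of distinct variables. Its {\em size} is the number of
variables plus the number of constraints. Drawings and planarity refer to the
incidence graph of variables and constraints.
\end{definition}

Sum the product of the constraints of a network $N$ over all assignments. The
result is a Laurent polynomial in $\nu$ that does not depend on $t$. To see
this, expand the product, write $[\ell=0]=\nu^{-1}\sum_y\chi(\ell,y)$, and
apply~\eqref{eq:char}. The {\em value} $Z(N)$ is this Laurent polynomial
evaluated at $\nu=Q$. The value {\em over $\Omega^*$}, written $Z^*(N)$, is
obtained by first putting the constraint $[x\neq0]$ on every variable. By
Lemma~\ref{lem:spin}, the network with a constraint $\psi$ on each edge of $G$
has value $Q^{|V|}R(G;\lambda,\mu)$.

A {\em gadget} is a network with at most three distinguished variables, its {\em
terminals}, that can be drawn without crossings and with the terminals on the
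outer face. Replacing a constraint by a gadget preserves planarity.

\begin{observation}\label{obs:sub}
Suppose that, for all $t$, summing a gadget over its non-terminal variables gives
$\sum_ic_i(\nu)f_i$, where the $f_i$ are constraints and the $c_i$ are Laurent
polynomials. Then in any network the gadget can be exchanged for the constraint
$\sum_ic_i(Q)f_i$ without changing the value.
\end{observation}

Indeed, both values equal $\sum_ic_i(Q)Z(N_i)$, where $N_i$ has $f_i$ in that
position. We say that the gadget {\em realizes} $\sum_ic_i(Q)f_i$, and also its
nonzero multiples, since known scalars can be divided out. The same applies over
$\Omega^*$. In gadget calculations we therefore write $Q$ for $\nu$.

Call a network {\em bipartite} if its variables are divided into two sides so
that every constraint involving $\chi$ is binary and joins the two sides, and
every other constraint stays within one side. We argue in two settings at once.
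In the {\em bipartite setting} we assume $(\lambda,\mu)\neq(1/2,-1)$ and require
all graphs and networks to be bipartite. In the {\em general setting} we do
neither. All constructions below are bipartite, with the evident sides, except
for two that are marked as belonging to the general setting.

We need two operations on networks. To {\em split} a variable that occurs in $r$
constraints, replace it by $r$ copies, one for each occurrence, joined in a path
by equalities. Each copy then occurs in at most three constraints. The value is
unchanged, and so is planarity if the copies follow the cyclic order of the
occurrences. The second operation removes crossings.

\begin{lemma}\label{lem:cross}
Let $D$ be $\Omega$ or $\Omega^*$. Let $J(x,y,z)$ be a symmetric constraint, not
involving $\chi$, such that for all $x,y\in D$ it equals $1$ for one $z\in D$
and $0$ for all other $z\in D$. Using $J$ and equality, a network of size $n$
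drawn with $c$ crossings can be converted to a planar network of size $O(n+c)$
with the same value over $D$. In the bipartite setting we assume that all
crossed edges belong to variables of the same side.
\end{lemma}

\begin{proof}
Subdivide each crossed edge by copies of its variable, joined by equalities, so
that each crossing is between two equalities $[x=x']$ and $[y=y']$ that take
part in no other crossing. By the assumption on $J$,
$$\sum_{w\in D}J(x,y,w)\,J(y,x',w)\,J(x',y',w)=[x=x']\,[y=y'].$$
The left side can be drawn without crossings by placing $w$ at the crossing
point.
\end{proof}

\section{Exact evaluation of $R'_2$ and $R_2$ (proof of
Theorem~\ref{thm:main})}\label{sec:exact}

The easy cases were found in~\cite{GS}. We have $R(G;0,\mu)=R(G;\lambda,0)=1$
and $R(G;1,\mu)=(1+\mu)^{|E|}$. If $G$ is bipartite and has $i$ isolated
vertices, then Lemma~\ref{lem:spin} with spins in $\F_2$ gives
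$R(G;1/2,-1)=2^{|E|-|V|+i}$.

For the hard cases we pass through the following problem, where ${\cal H}$ is a
fixed finite set of unary constraints.

\vskip 0.2cm
\noindent\textsc{Character Network} with ${\cal H}$ ({\sc CN}$({\cal H})$)

Instance: a network $N$ with constraints from $\{\chi\}\cup{\cal H}$.

Output: $Z(N)$.
\vskip 0.2cm

\begin{definition}
A problem on networks is {\em simulable} if it can be solved in polynomial time
with an oracle for $R(\,\cdot\,;\lambda,\mu)$ as follows. On a network of size
$n$, every query is a graph of maximum degree at most $3$ with $O(n\log n)$
vertices, and it is planar if the network is planar.
\end{definition}

The next lemma is proved in Sections~\ref{sec:ratios}--\ref{sec:minus}.

\begin{lemma}\label{lem:cn}
{\sc CN}$({\cal H})$ is simulable for every finite ${\cal H}$.
\end{lemma}

Write $\bar x=[x\neq0]$, and let $\beta(x)=[x=0]+\bar x/(Q-1)$. A {\em bit} is a
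variable $b$ that carries the constraint $\beta$ and enters all other
constraints only through $\bar b$. Since
$\sum_b\beta(b)F(\bar b)=F(0)+F(1)$, a bit behaves as a Boolean variable. The
{\em standard constraints} are
$$\beta(x),\qquad [x=y],\qquad [x+y+z=0],\qquad [z=\bar b\,x],\qquad
\tfrac12(1+\chi(x,y)),$$
and all clauses of at most three literals in $\bar x,\bar y,\bar z$. We prove the
following in Section~\ref{sec:bool}.

\begin{lemma}\label{lem:bool}
There is a finite ${\cal H}$ such that every standard constraint is realized by
a gadget with constraints from $\{\chi\}\cup{\cal H}$.
\end{lemma}

Lemma~\ref{lem:cross} with $J=[x+y+z=0]$, followed by Lemmas~\ref{lem:bool}
and~\ref{lem:cn}, gives the form in which we use these results.

\begin{corollary}\label{cor:std}
Let $N$ be a network of standard constraints, of size $n$, drawn with $c$
crossings. In the bipartite setting assume that all its variables are on one
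side. Then $Z(N)$ can be computed in polynomial time from values
$R(G;\lambda,\mu)$ of planar graphs $G$ of maximum degree at most $3$ with
$O((n+c)\log(n+c))$ vertices.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Counting the satisfying assignments of a $3$-CNF formula $\varphi$ is
\#P-hard~\cite{Val}. Let $\#\varphi$ be their number and $m$ the number of
clauses. We may assume that every variable occurs, and that none occurs twice in
a clause. Take a bit for each variable and a constraint for each clause. This
network has size $O(m)$ and value $\#\varphi$, and a straight-line drawing in
general position has $O(m^2)$ crossings. By Corollary~\ref{cor:std} we obtain
$\#\varphi$ from planar graphs of maximum degree at most $3$ with
$O(m^2\log m)$ vertices. The bipartite setting gives the statement for $R'_2$.
The general setting with $\lambda=q^2$ gives the statement for $R_2$.
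\end{proof}

\subsection{Many weights from small graphs}\label{sec:ratios}

If $\mu\neq-1$, a {\em weight} is a unary constraint $a[x\neq0]+b[x=0]$. Every
unary constraint has this form. If $\mu=-1$, then $\psi(0,y)=0$, so no endpoint
of an edge can take the value $0$. In that case we work over $\Omega^*$, and a
{\em weight} is a binary constraint $a[x\neq y]+b[x=y]$. In both cases the {\em
ratio} of a nonzero weight is $b/a\in\C\cup\{\infty\}$.

A {\em branch} is a gadget that realizes a nonzero weight and consists of
constraints $\psi$ on the edges of a bipartite graph of maximum degree at most
$3$. Its terminals must have degree $1$ and lie on the same side. For
$\mu\neq-1$ we also allow the one-vertex branch, of ratio $1$.

\begin{lemma}\label{lem:ratios}
In time polynomial in $n$ one can construct $n+1$ branches of size $O(\log n)$
with distinct ratios.
\end{lemma}

We first prove a statement about M\"obius transformations.

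\begin{claim}\label{clm:ping}
Let $T$ be a M\"obius transformation with $T(\infty)\notin\{0,\infty\}$ and
$T(0)\neq0$. Let $\sigma\in\C$ with $|\sigma|\notin\{0,1\}$. Let $\Sigma$ be the
monoid generated by $T$ and $s\mapsto T(\sigma s)$. For every $s_0$ there are
$F_0,F_1\in\Sigma$ and $s_1\in\Sigma s_0$ such that, for every $L$, the $2^L$
points $F_{i_1}\cdots F_{i_L}(s_1)$ are distinct.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:ping}]
A finite orbit of $\Sigma$ would be permuted by both generators, hence by
multiplication by $\sigma$, and so would lie in $\{0,\infty\}$. The assumptions
on $T$ exclude this. Thus all orbits are infinite.

The closure of $\Sigma$ in $\mathrm{PGL}_2(\C)$ is not compact. Otherwise it
would be a compact subsemigroup of a group, hence a subgroup, and it would
contain all powers of $s\mapsto\sigma s$. So $\Sigma$ contains a sequence $W_j$
whose matrices, scaled to norm one, converge to a matrix of rank one. Hence
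there are points $a,b$ of the Riemann sphere such that $W_j\to a$ uniformly on
compact sets that avoid $b$.

Choose $V_0,V_1\in\Sigma$ with $V_0(a),V_1(a),b$ distinct, and choose
$s_1\in\Sigma s_0\setminus\{b\}$. Let $K$ be the complement of a small open disc
around $b$, with $V_0(a),V_1(a),s_1$ in the interior of $K$. For large $j$, the
maps $F_0=V_0W_j$ and $F_1=V_1W_j$ send $K$ into disjoint subsets of $K$. They
are injective, and the claim follows by induction on $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratios}]
We give operations on branches that add $O(1)$ vertices and act on ratios as the
two generators in Claim~\ref{clm:ping}. Taking $L=\lceil\log_2(n+1)\rceil$ then
proves the lemma. We use the identity
\begin{equation}\label{eq:two}
\lambda\sum_y\psi(x,y)\psi(y,z)=1+\mu[x=0]+\mu[z=0]+\mu^2[x=z].
\end{equation}

{\em Case 1: $\mu=-1$.} The term $y=0$ in~\eqref{eq:two} vanishes, so over
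$\Omega^*$ a path of length two realizes $1+[x=z]$. It is a branch of ratio $2$.
Given a branch, attach a pendant edge at each terminal and make the new ends the
terminals. This turns $1+(s-1)[x=y]$ into $Q^2+Q(s-1)(1+[x=y])$, so it acts on
ratios by
$$T(s)=1+\frac{s-1}{Q+s-1}.$$
If we first join the old terminals by a new path of length two, we get $T(2s)$.
We have $T(\infty)=2$ and $T(0)=(Q-2)/(Q-1)$, so Claim~\ref{clm:ping} applies
unless $Q=2$.

If $Q=2$, then in the coordinate $w=1/s$ the two operations are
$w\mapsto(1+w)/2$ and $w\mapsto(2+w)/4$. Their squares map $[0,1]$ onto the
disjoint intervals $[3/4,1]$ and $[5/8,11/16]$. The conclusion of the claim
therefore holds for these squares and $s_1=2$.

{\em Case 2: $\mu\neq-1$.} Attach a pendant edge at the terminal and make its new
end the terminal. This turns $1+(s-1)[x=0]$ into $Q(1+\mu[x=0])+\zeta(s-1)$, so
it acts on ratios by
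$$T(s)=1+\frac{\mu}{1+\lambda\zeta(s-1)}.$$
We have $T(\infty)=1$, $T(1)=\zeta$ and
$T(0)=\zeta(1-\lambda)/(1-\lambda\zeta)\neq0$. If we first identify the terminal
with that of a branch of ratio $\sigma\notin\{0,\infty\}$, we get $T(\sigma s)$.
It remains to find one branch with $|\sigma|\notin\{0,1,\infty\}$.

Suppose there is none. Let ${\cal B}$ be the set of ratios of branches, and let
$\Gamma={\cal B}\setminus\{0,\infty\}$, a subset of the unit circle. Since
$T(\infty)=1$, the preimage of the unit circle under $T$ is a line. So $T$ maps
at most two points of $\Gamma$ to the unit circle, and at most two to
$\{0,\infty\}$. As $T({\cal B})\subseteq{\cal B}$, we get $|\Gamma|\leq4$.
Hence ${\cal B}$ is finite, $T$ permutes it, and
\begin{equation}\label{eq:back}
T(s)\in{\cal B}\quad\mbox{implies}\quad s\in{\cal B}.
\end{equation}
In particular $\Gamma$ is closed under multiplication. Therefore
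$\zeta\in\Gamma\setminus\{1\}$ is a root of unity of order $2$, $3$ or~$4$.

Next we show that $\lambda\mu\zeta=-1$. By~\eqref{eq:back} the set ${\cal B}$
contains the three points $\infty,1,\zeta$, so $T$ has finite order. In the
coordinate $s-1$, the map $T$ has a matrix with trace $1$ and determinant
$-\lambda\mu\zeta$. For a map of finite order $\mathrm{trace}^2/\det$ is real,
so $\lambda\mu\zeta$ is real. Suppose it is not $-1$. Then
$T(\zeta)=1+\mu/(1+\lambda\mu\zeta)$ is a finite point of ${\cal B}$ on the line
through $1$ and $\zeta$, and it differs from $1=T(\infty)$ and from
$\zeta=T(1)$. This forces $T(\zeta)=0$ and $\zeta=-1$, that is, $\mu=-2$ and
$\lambda=1/2$. But then $T(0)=-1/3$ lies in ${\cal B}$, which is impossible.

Finally, consider a $4$-cycle with one terminal $x$. Squaring~\eqref{eq:two} and
summing over $z$ shows that it realizes the weight with values
$$\zeta^2\big(1+\lambda\mu(2+\mu)\big)\ \mbox{ at } x=0,\qquad
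1+\lambda\mu(2+3\mu+\mu^3)\ \mbox{ at } x\neq0.$$
Since $\lambda\mu=-1/\zeta$, its ratio is $s=\zeta^2/(1+2\mu+\mu^3)$. Attaching
a pendant edge gives a branch, so $s\in{\cal B}$ by~\eqref{eq:back}. However,
$|1+2\mu+\mu^3|^2$ equals $121$, $52$ or $17$ when $\zeta$ has order $2$, $3$ or
$4$, respectively. This contradiction completes the proof.
\end{proof}

\subsection{Reducing {\sc CN} to $R$ when $\mu\neq-1$ (proof of
Lemma~\ref{lem:cn})}\label{sec:path}

A {\em weighted path} is a path of constraints $\psi$ with one weight on each
inner variable. Its ends are the terminals.

\begin{lemma}\label{lem:path}
Let $\mu\neq-1$. Some weighted path of odd length realizes
$h(x)\chi(x,w)h'(w)$, where $h$ and $h'$ are nowhere zero weights. Some weighted
path of positive even length realizes equality.
\end{lemma}

\begin{proof}
Let $a,b$ satisfy $ab=\lambda\zeta$. On the path $x,y,z,w$ put the weights
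$1+[y=0]/b$ and $1+[z=0]/a$. Sum over $y,z$ and multiply by $\lambda^2$.
Expanding the two weights gives four terms:
\begin{gather*}
(1+\mu[x=0])(1+\mu[w=0])+\lambda\mu\zeta^2+\lambda\mu^3(\chi(x,w)-1),\\
\zeta a\,(1+\mu[w=0]),\qquad \zeta b\,(1+\mu[x=0]),\qquad \lambda\zeta^2.
\end{gather*}
Since $\lambda\mu\zeta^2+\lambda\zeta^2=\zeta^2ab$, their sum is
$h(x)h'(w)+\lambda\mu^3(\chi(x,w)-1)$, where
$$h(x)=1+\zeta a+\mu[x=0],\qquad h'(w)=1+\zeta b+\mu[w=0].$$
Given an algebraic $\kappa\neq0$, we can choose $a+b$ so that
$(1+\zeta a)(1+\zeta b)=\lambda\mu^3/\kappa$. As $\chi(x,w)-1$ vanishes when
$x=0$ or $w=0$, the path then realizes
\begin{equation}\label{eq:kappa}
h(x)\,\big(1+\kappa(\chi(x,w)-1)\big)\,h'(w).
\end{equation}
We have $h(0)=\zeta(1+a)$ and $h'(0)=\zeta(1+b)$. So $h$ and $h'$ are nowhere
zero unless $-1\in\{a,b\}$, and in that event
$\kappa(\lambda\zeta^2-1)=\lambda\mu^2$. Thus at most one value of $\kappa$
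fails, and $\kappa=1$ fails only if $\lambda(1+2\mu)=1$.

If $\kappa=1$ does not fail, then~\eqref{eq:kappa} proves the first statement.
Otherwise choose $\mu'\in\{1,2\}\setminus\{\mu\}$ and take
$\kappa=\mu'/(1+\mu')$. Up to nowhere zero weights at the ends, this realizes
$1+\mu'\chi$. Since $\lambda(1+2\mu')\neq1$, the construction with $\kappa=1$
succeeds for $\mu'$. Substitute the first path for each edge of the second, and
adjust the weights at the two junctions. This gives the required path, of
length $9$.

For the second statement, glue two copies of the odd path at their ends $w$, and
put the weight $h'^{-2}$ there. This realizes $h(x)^2[x=y]$. Two such paths in
series, with the weight $h^{-4}$ at the junction, realize equality.
\end{proof}

The next lemma covers both $\mu\neq-1$ and $\mu=-1$.

\begin{lemma}\label{lem:base}
Fix an integer $r$ and a number field. Consider networks whose constraints are
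$\psi$, equality, and at most $r$ different weights, whose coefficients lie in
that field and are part of the input. Computing their value ($Z$ if
$\mu\neq-1$, and $Z^*$ if $\mu=-1$) is simulable.
\end{lemma}

\begin{proof}
Delete the variables that occur in no constraint; each contributes a factor $Q$
or $Q-1$. Split all the others. If $\mu=-1$, regard equality as one more weight.
If $\mu\neq-1$, replace each equality by the path of Lemma~\ref{lem:path}. Now
the network has size $O(n)$ and uses only $\psi$ and $O(1)$ different weights.
Every variable occurs in one, two or three constraints, and no two constraints
$\psi$ have the same pair of variables.

If a weight occurs $e$ times, then the value is a homogeneous polynomial of
degree $e$ in its two coefficients. It is therefore determined, by
interpolation, by the values at $e+1$ weights with distinct ratios. Take these
from Lemma~\ref{lem:ratios}, and do this for each weight in turn. We are left
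with polynomially many networks in which every weight has been replaced by a
branch.

Each of them consists of constraints $\psi$ on a graph $G=(V,E)$ of maximum
degree at most $3$ with $O(n\log n)$ vertices, which is planar if the input is.
Its value is $Q^{|V|}R(G;\lambda,\mu)$. For $\mu=-1$ we use here that $G$ has no
isolated vertices, so that $Z^*=Z$. All numbers lie in a fixed number field and
have polynomial length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cn} for $\mu\neq-1$]
Replace each constraint $\chi$ by the odd path of Lemma~\ref{lem:path}, with the
weights $1/h$ and $1/h'$ at its ends. Then apply Lemma~\ref{lem:base}.
\end{proof}

\subsection{Reducing {\sc CN} to $R$ when $\mu=-1$ (proof of
Lemma~\ref{lem:cn})}\label{sec:minus}

Here the spin $0$ is missing. We recover it by writing each variable as a sum of
two nonzero ones. This creates crossings, so we first need a crossover that
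works over $\Omega^*$. The constraint
$$J^*(x,y,z)=[x+y+z=0]+[x=y=z]$$
satisfies the hypothesis of Lemma~\ref{lem:cross} for $D=\Omega^*$: it selects
$z=x+y$ if $x\neq y$, and $z=x$ if $x=y$.

\begin{lemma}\label{lem:star}
Let $\mu=-1$. Computing $Z^*$ for networks whose constraints are $\chi$, $J^*$
and weights from a fixed finite set is simulable.
\end{lemma}

\begin{proof}
For $x,y,z\in\Omega^*$ we have
\begin{align*}
\sum_{w\neq0}\psi(x,w)\,(1-Q[w=y])&=Q\,\chi(x,y),\\
\sum_{w\neq0}\chi(x,w)\chi(y,w)\psi(z,w)&=Q\big([x=y]-[x+y+z=0]\big).
\end{align*}
(In both sums the missing term $w=0$ is zero.) The first gadget realizes $\chi$.
For a positive integer $\theta$, multiply the second by the two weights
$\theta[x=y]-[x\neq y]$ and $\theta^{-1}[x=z]+[x\neq z]$. Nonzero vectors with
$x+y+z=0$ are pairwise distinct, so the resulting gadget realizes
$$J^*(x,y,z)+\theta\,[x=y\neq z].$$
Put this constraint in place of every $J^*$ in a network of size $n$. The value
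becomes a polynomial in $\theta$ of degree at most $n$. Lemma~\ref{lem:base}
evaluates it at $\theta=1,\dots,n+1$, and interpolation gives its value at
$\theta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cn} for $\mu=-1$]
Let $N$ be an instance of {\sc CN}$({\cal H})$. Over $\Omega$, equality is
realized by $\sum_w\chi(x,w)\chi(w,y)$. After splitting variables, and adding
the constant $1$ to ${\cal H}$, we may assume that each variable has exactly one
unary constraint and occurs in at most three constraints $\chi$.

We form a network $N'$ over $\Omega^*$. Replace each variable $x$ by two clones
$x',x''$, and replace $\chi(x,y)$ by
$$\chi(x',y')\chi(x',y'')\chi(x'',y')\chi(x'',y'')=\chi(x'+x'',y'+y'').$$
Let the unary constraint of $x$ be $h_0[x=0]+h_1[x\neq0]$. The number of ways to
write $x=x'+x''$ with $x',x''\neq0$ is $\nu-1$ if $x=0$, and $\nu-2$ otherwise.
So, if $Q\neq2$, we replace the unary constraint by the weight
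$$\frac{h_0}{Q-1}\,[x'=x'']+\frac{h_1}{Q-2}\,[x'\neq x''].$$
If $Q=2$ we are in the general setting, and we may join the clones by $\chi$.
The sum of $\chi(x',x'')=\chi(x',x)$ over the same pairs is $\nu-1$ if $x=0$,
and $-2$ otherwise. So in this case we use the two constraints
$$\chi(x',x'')\qquad\mbox{and}\qquad h_0\,[x'=x'']-\frac{h_1}{2}\,[x'\neq x''].$$
In both cases, summing over the clones with $x'+x''=x$ gives a unary function of
$x$ whose two values are polynomials in $\nu$, equal to $h_0$ and $h_1$ at
$\nu=Q$. Hence $Z^*(N')=Z(N)$.

If $N$ is planar, draw $N'$ along a plane drawing of $N$. Keep the two clones of
each variable close together, and leave the constraints between them uncrossed.
The degrees are bounded, so there are $O(n)$ crossings. In the bipartite
setting, slide each constraint $\chi$ along its curve until it is next to its
variable on the second side. Then all crossed edges belong to the first side.
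Lemma~\ref{lem:cross} with $J^*$ now makes $N'$ planar, and
Lemma~\ref{lem:star} finishes the proof.
\end{proof}

\subsection{Realizing Boolean constraints (proof of
Lemma~\ref{lem:bool})}\label{sec:bool}

\begin{proof}[Proof of Lemma~\ref{lem:bool}]
We work over $\Omega$, and let ${\cal H}$ consist of $\beta$ and the finitely
many unary constraints that appear below. Summing $\chi(x,w)\chi(y,w)$ over $w$
realizes $[x=y]$, and summing $\chi(x,w)\chi(y,w)\chi(z,w)$ realizes
$[x+y+z=0]$. For a unary $h$ we then have $h(x+y)=\sum_z[x+y+z=0]\,h(z)$.

The main step is to realize $\OR(x,y)=1-[x=y=0]$. Since $Q\neq1$, there is a
non-real $\tau$ with $(1+\tau)^3=1-Q$. For $h(x)=1+\tau[x=0]$ we have
$$\sum_zh(z)h(x+z)h(y+z)=Q+3\tau+\tau^2\big([x=0]+[y=0]+[x=y]\big)+\tau^3[x=y=0].$$
This equals $c_1=-\tau^2(3+\tau)$ if $0,x,y$ are distinct,
$c_2=-\tau^2(2+\tau)$ if exactly two of them coincide, and $0$ if $x=y=0$. Both
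$c_1$ and $c_2$ are nonzero. Let $g(x)=[x\neq0]+(c_1/c_2)[x=0]$. Multiplying by
$g(x)g(y)g(x+y)$ gives $c_1\OR(x,y)$.

For $r\leq3$, the clause with $r$ negative literals is
$$\sum_w\big(\beta(w)-2[w=0]\big)\prod_{i=1}^r\OR(w,x_i)=1-\bar x_1\cdots\bar x_r.$$
To reverse the sign of a literal, apply the clause to a new bit $y$ instead of
$x_i$, and add $\OR(x_i,y)(1-\bar x_i\bar y)$. This gives all clauses. The two
remaining constraints are given by
$$[z=\bar b\,x]=\sum_y[x+y+z=0]\,(\bar b\vee\neg\bar z)\,(\neg\bar b\vee\neg\bar y),
\qquad 1+\chi(x,y)=\sum_{b,z}\beta(b)\,[z=\bar b\,x]\,\chi(z,y).$$
Each of these gadgets can be drawn without crossings and with its terminals on
the outer face.
\end{proof}

\section{Small planar instances (proof of
Theorem~\ref{thm:planar})}\label{sec:planar}

We start with the second part of the theorem. The bound $O(m^2\log m)$ was
obtained in the proof of Theorem~\ref{thm:main}. For the listed values of
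$\lambda$, Lemma~\ref{lem:spin} expresses $R$ as the partition function of a
system with a fixed number of spins. The planar separator theorem~\cite{LT}
yields, in polynomial time, a tree decomposition of width $O(\sqrt n)$, and
dynamic programming on it takes time $2^{O(\sqrt n)}$.

For the first part, assume that $Q\notin\{1,2,4,\dots\}$ in the bipartite
setting, and that $Q\notin\{1,4,16,\dots\}$ in the general setting. The idea is
as follows. If $x_1,\dots,x_k\in\Omega$ are linearly independent, then a
$k\times k$ matrix $A$ over $\F_2$ is determined by the $k$ entries of $Ax$. So
$2k$ variables can carry $k^2$ bits. A fixed finite space contains no long
independent sequences, but for our values of $Q$ their formal number is nonzero
for every $k$.

To move the bits to where they are needed we use the Bene\v{s} network.

\begin{lemma}[\cite{Ben,Wak}]\label{lem:benes}
Every permutation of $\{0,1\}^d$ is a composition of $2d-1$ permutations, each
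of which leaves all coordinates but one fixed coordinate unchanged. Such a
factorization can be found in time polynomial in $2^d$.
\end{lemma}

Let $\varphi$ have $m$ clauses, and let $k$ be the least power of two with
$k^2\geq3m$. Pad the occurrences of variables in $\varphi$ with dummies to get
$k^2$ items. Order the positions of a $k\times k$ matrix along a path that
traverses the rows in alternating directions. Place the items on this path in two
ways. In the first placement the occurrences of each variable are consecutive.
In the second, the occurrences in each clause are consecutive.

Write the row and column indices in binary. By Lemma~\ref{lem:benes}, the
permutation taking the first placement to the second factors as
$\pi_L\cdots\pi_1$ with $L=O(\log k)$. Let $\pi_0$ and $\pi_{L+1}$ be the
identity. Then $\#\varphi$ is the number of sequences
$A_0,B_0,\dots,A_{L+1},B_{L+1}$ of $k\times k$ zero-one matrices such that
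\begin{itemize}
\item[(i)] $B_l(\pi_l(p))=A_l(p)$ for every $l$ and every position $p$;
\item[(ii)] in $A_0$ the dummies are $0$ and consecutive occurrences of a
variable agree, and the entries of $A_{L+1}$ satisfy all clauses;
\item[(iii)] $B_l=A_{l+1}$ for $0\leq l\leq L$.
\end{itemize}
For $1\leq j\leq k+1$ we add two unknowns, a vector $x\in\Omega^k$ and a
$j\times k$ zero-one matrix $C$, and we replace (iii) by
\begin{itemize}
\item[(iv)] $B_lx=A_{l+1}x$ for $0\leq l\leq L$;
\item[(v)] $Cx=0$;
\item[(vi)] in the general setting only: $\chi(x_a,x_b)=1$ for all $a,b$.
\end{itemize}
Let $Y_j(\nu)$ be the number of solutions of the new system. For each choice of
the matrices, the number of admissible $x$ is a Laurent polynomial in $\nu$, by
the argument of Section~\ref{sec:spin}. Hence so is $Y_j$.

\begin{lemma}\label{lem:frame}
$\#\varphi$ can be computed in polynomial time from $Y_1(Q),\dots,Y_{k+1}(Q)$.
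\end{lemma}

\begin{proof}
Fix $t$. Omit $C$ and (v), and let $W_\rho$ be the number of solutions in which
$x_1,\dots,x_k$ span a space of dimension $\rho$. For such an $x$, each row of
$C$ can be chosen in $2^{k-\rho}$ ways, so
$$Y_j(\nu)=\sum_{\rho=0}^k2^{j(k-\rho)}W_\rho.$$
This is a Vandermonde system. It gives rational numbers $c_j$, independent of
$t$, with $\sum_jc_jY_j(\nu)=W_k$.

When $\rho=k$, condition (iv) is equivalent to (iii). Thus
$W_k=\#\varphi\cdot P(\nu)$, where $P(\nu)$ counts the admissible independent
sequences $x$. Choose $x_{i+1}$ outside the span of $x_1,\dots,x_i$ and, in the
general setting, inside the orthogonal complement of this span. We get
$$P(\nu)=\prod_{i=0}^{k-1}(\nu-2^i)\qquad\mbox{or}\qquad
P(\nu)=\prod_{i=0}^{k-1}(2^{-i}\nu-2^i)$$
in the bipartite and the general setting, respectively. The identity
$\sum_jc_jY_j(\nu)=\#\varphi\cdot P(\nu)$ holds for all $\nu=4^t$, so it also
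holds at $\nu=Q$. By our assumption on $Q$ we have $P(Q)\neq0$.
\end{proof}

\begin{lemma}\label{lem:draw}
For each $j$ one can construct in polynomial time a network of standard
constraints with value $Y_j(Q)$ and size $O(k^2\log k)$, drawn with
$O(k^2\log k)$ crossings. In the bipartite setting all its variables are on one
side.
\end{lemma}

\begin{proof}
For each $l$ we build a {\em panel}, which is a $k\times k$ array of cells. Cell
$(a,b)$ contains two bits, for $A_l(a,b)$ and $B_l(a,b)$, and a copy of $x_b$.
The copies of $x_b$ are joined by equalities along column $b$. The cell forms
$A_l(a,b)x_b$ and $B_l(a,b)x_b$ using the standard constraint for multiplication
by a bit. It adds them to two partial sums that start at $0$ and are passed along
row $a$. So the entries of $x$, $A_lx$ and $B_lx$ are available in boundary
cells.

We impose (i) and (ii) by clauses. If $\pi_l$ acts on a digit of the row index,
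we lay out the rows of panel $l$ so that rows differing only in this digit are
adjacent. We treat columns in the same way. Copies and partial sums follow the
order of the layout. Panels $0$ and $L+1$ keep the natural order. Now each cell
has bounded size, and each constraint inside a panel involves cells at distance
at most two. A straight-line drawing of a panel in general position therefore
has $O(k^2)$ crossings.

One more panel, with $j$ rows, computes $Cx$ in the same way and sets its entries
to $0$. In the general setting a last panel passes $x_a$ along row $a$ and $x_b$
along column $b$, equates the two copies in the diagonal cells, and applies
$\frac12(1+\chi)$ to them in the other cells. This imposes (vi).

Place the $O(\log k)$ panels side by side. Consecutive panels are joined by at
most $2k$ equalities: $k$ for the copies of $x$, and $k$ for (iv). Route them
around the two panels and across the gap between them. Only curves attached to a
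common panel need to meet, and any two of them cross $O(1)$ times. This adds
$O(k^2)$ crossings per panel.

Once the matrices and $x$ are fixed, all variables other than the bits are
determined. Each bit contributes a factor $1$ at $\nu=Q$. So the value is
$Y_j(Q)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:planar}]
We have $k^2\log k=O(m\log m)$. By Lemma~\ref{lem:draw} and
Corollary~\ref{cor:std}, each $Y_j(Q)$ can be computed from planar graphs of
maximum degree at most $3$ with $O(m\log^2m)$ vertices. These graphs are
bipartite in the bipartite setting. Lemma~\ref{lem:frame} then gives
$\#\varphi$.
\end{proof}

\section{Conclusions}

Apart from the degenerate cases $\lambda=0$ and $\mu=0$, each exception in our
theorems is the vanishing of a count in a space with $Q=1/\lambda$ elements. At
$\lambda=1$ there are no nonzero vectors. At $(1/2,-1)$ only nonzero vectors may
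be used, and a nonzero vector is not a sum of two of them. At $\lambda=2^{-t}$
there are no independent sequences longer than $t$. We end with two questions.

\begin{question}
Let $\lambda$ not be a power of $1/2$. Can $R'_2$ be evaluated on planar
bipartite graphs with $n$ vertices in time $2^{o(n)}$?
\end{question}

\begin{question}
At which of the hard points is it \#P-hard even to approximate
$|R'_2(G;\lambda,\mu)|$ within a constant factor?
\end{question}

\end{document}
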